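\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bor}{\mathbin{/\!\!/}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aff}{Aff}

\title{Higher string topology operations via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahtinen computed the higher string topology operations parametrized by
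the homology of the symmetric groups $\Sigma_n$ on the classifying spaces
of elementary abelian 2-groups and dihedral groups of order 2 mod 4, of
tori when $n\leq 7$, and of $SU(2)$ when $n\leq 3$. We derive all of these
computations from one formula, valid for every $n$, by cutting the relevant
manifold out of a projective space. We also give short proofs of the
applications to the homology of holomorphs, automorphism groups of free
groups and affine groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

String topology began with the operations of Chas and Sullivan \cite{CS} on
the homology of the free loop space of a manifold. Chataur and Menichi
\cite{CM} built a parallel theory for the classifying space of a compact Lie
group $G$. In characteristic 2, Hepworth and Lahtinen \cite{HL} extended it
to a field theory $\Phi^G$ in which graphs may serve as cobordisms. A family
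of cobordisms gives an operation for each homology class of its base, and
the operations coming from classes of positive degree are called
\emph{higher}. One family of them was computed for $G=\Z/2$ in
\cite[section 9]{HL}, and many more were found by Lahtinen \cite{L}.

The operations in question come from the graph $\hat S_n$ with an incoming
vertex $p$, an outgoing vertex $q$, and $n$ edges between them. Permuting
the edges produces a family $S_n$ over $B\Sigma_n$, and hence a map
\[
  \Phi^G_n=\Phi^G(S_n/B\Sigma_n)\colon
  H_\ast(B\Sigma_n)\otimes H_\ast(BG)\longrightarrow H_\ast(BG)
\]
raising degrees by $(n-1)\dim G$. The main result of \cite{L} is the
computation of this map for elementary abelian 2-groups and dihedral groups
of order 2 mod 4 (all $n$), for tori ($n\leq 7$), and for $SU(2)$
($n\leq 3$). The proof there first reduces to elementary abelian subgroups
of $\Sigma_n$, using the structure of the homology of symmetric groups. It
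then treats each case separately: by a classification of orbits for the
finite groups, by spectral sequence and Mayer--Vietoris arguments for $n=2$,
and by an equivariant cell decomposition of a 3-torus for $n=4$.

We will replace these steps by a single calculation. Let $\K$ be one of
$\R$, $\mathbb C$ and $\mathbb H$, and let $m=\dim_\R\K$. The elements of
norm 1 form a group $U(\K)$, namely $\Z/2$, the circle $\T$, or $SU(2)$.
We have $H^\ast(BU(\K))=\F_2[u]$ with $|u|=m$. Let $e_r$ be the homology
class dual to $u^r$, and multiply these classes by the rule
\[
  e_re_s=\binom{r+s}{r}e_{r+s}.
\]
For a product of such groups we multiply factorwise; when the group is
abelian, this is the Pontryagin product. Finally, let $\rho$ be the real
vector bundle over $B\Sigma_n$ given by the permutation representation, with
Stiefel--Whitney classes $w_j$, and define $\bar w_j\in H^j(B\Sigma_n)$ by
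$\sum_j\bar w_j=w(\rho)^{-1}$.

\begin{theorem}\label{thm:main}
Let $G=U(\K_1)\times\cdots\times U(\K_l)$ and $m_i=\dim_\R\K_i$. For every
$n\geq1$,
\[
  \Phi^G_n(a\otimes b)=
  \sum_{j_1,\ldots,j_l\geq0}
  \big\langle w_{n-1}^{\,l}\,\bar w_{j_1}^{m_1}\cdots\bar w_{j_l}^{m_l},
  a\big\rangle\,
  (e_{j_1+n-1}\times\cdots\times e_{j_l+n-1})\,b.
\]
If $\tilde G\to G$ is a surjection of compact Lie groups whose kernel is
finite of odd order, then the induced map
$H_\ast(B\tilde G)\to H_\ast(BG)$ is an isomorphism identifying
$\Phi^{\tilde G}_n$ with $\Phi^G_n$.
\end{theorem}

The theorem covers every group listed above, and it removes the bounds on
$n$ for tori and $SU(2)$. The idea is as follows. The operation is an
integral over the manifold $G^n/G$. When $G=U(\K)$, this manifold is the
subset of $\K P^{n-1}$ on which all coordinates have the same norm. These
$n-1$ equations contribute the factor $w_{n-1}$, and integration over the
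projective space contributes the classes $\bar w_j^m$.

\begin{example}
For $G=SU(2)$ and $n=2$, the generator of $H_{4j+1}(B\Sigma_2)$ acts as
multiplication by $e_{j+1}$ and the other generators act as zero, as in
\cite[section 7]{L}. For $n=4$, which lies beyond the range of \cite{L}, a
class $a\in H_3(B\Sigma_4)$ with $\langle w_3,a\rangle=1$ acts as
multiplication by $e_3$.
\end{example}

The tools we use are classical. Integrating over a zero locus by inserting
an Euler class is a standard device, used for instance by Martin
\cite{Martin} for symplectic quotients, and Lemma~\ref{lm:segre} is the
mod 2 form of the Gysin formula for a projective bundle (compare
\cite{Tu}). The mechanism behind Lemma~\ref{lm:fibre} appears in the proof
of the application to $\Aut(F_N)$ in \cite[section 8]{L}. It appears again,
together with a Sylow argument, in the related work of Lahtinen and Sprehn
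\cite[section 4]{LS} on representations over finite fields. The passage to
$\K P^{n-1}$ and the resulting formula seem to be new. From string topology
we use only the construction of $\Phi^G$ in \cite{HL} and its gluing axiom;
no result of \cite{L} is assumed.

Section~\ref{sec:prelim} recalls the definition of the operations.
Section~\ref{sec:vanishing} reproves Lahtinen's vanishing theorem for
general $G$, and section~\ref{sec:main} proves Theorem~\ref{thm:main}. In
section~\ref{sec:explicit} we read off the formulas of \cite{L} in their
original form, and in section~\ref{sec:applications} we recover the homology
classes constructed there. Two side results of \cite{L} are not needed and
are not reproved: the product theorem for arbitrary families of cobordisms,
and the comparison of the stabilized classes with Galatius's description of
the stable homology of $\Aut(F_N)$.

\subsection*{Notation and conventions}

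Coefficients are in $\F_2$ unless indicated, and $G$ is a compact Lie group.
The Borel construction of an $H$-space $X$ is written $X\bor H$. Infinite
sums of cohomology classes are taken in $\prod_iH^i$, and we omit pullbacks
along the projections of a product. Note that $G$ contains an involution if
and only if it has positive dimension or even order.

\section{Preliminaries}\label{sec:prelim}

This section fixes the description of the operations that we will work with.
A bundle $\pi\colon E\to B$ of closed smooth $d$-manifolds has an
integration map $\pi_!\colon H^\ast(E)\to H^{\ast-d}(B)$ with the following
standard properties.
\begin{itemize}
\item[(I1)] It is $H^\ast(B)$-linear, commutes with pullback, and is
compatible with composites and fibre products of bundles.
\item[(I2)] It vanishes in degrees below $d$, and in degree $d$ it is
evaluation on the fundamental class of the fibre.
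\item[(I3)] If a subbundle $Z\subset E$ is the zero set of a fibrewise
smooth and transverse section of a vector bundle $\eta$ of rank $k$, then
$(\pi|_Z)_!(y|_Z)=\pi_!(w_k(\eta)\,y)$.
\end{itemize}
When $B$ is a closed manifold, $\pi_!$ is Poincar\'e dual to $\pi_\ast$, and
(I3) says that $Z$ is dual to $w_k(\eta)$. The general case follows by
pullback, since every mod 2 homology class is carried by a closed manifold
\cite{Thom}.

\begin{definition}
Let $\Gamma$ be a discrete group, and let $G_p$ and $G_q$ be two copies of
$G$. A \emph{$(\Gamma,G)$-manifold} is a closed manifold $P$ with a smooth
action of $\Gamma\times G_p\times G_q$ in which $G_q$ acts freely. Put
$M=P/G_q$, and consider
\begin{equation}\label{eq:pushpull}
  B\Gamma\times BG\xleftarrow{\ \pi\ }M\bor(\Gamma\times G_p)
  \xrightarrow{\ \kappa\ }BG,
\end{equation}
where $\pi$ is the projection and $\kappa$ classifies the principal
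$G_q$-bundle induced by $P\to M$. We set $\Phi_P^\ast=\pi_!\kappa^\ast$, and
write $\Phi_P\colon H_\ast(B\Gamma)\otimes H_\ast(BG)\to H_\ast(BG)$ for the
dual map.
\end{definition}

By (I1), the map $\Phi_P$ is natural in $\Gamma$.

Suppose $\Gamma$ acts on a finite connected graph $\hat S$, fixing two
distinct vertices $p$ and $q$. Let $P(\hat S)$ be the manifold of functors
from the fundamental groupoid $\Pi_1(\hat S,\{p,q\})$ to $G$. The group
$\Gamma$ acts through $\hat S$, and $(g_p,g_q)$ changes the value $z$ on a
path from $x$ to $y$ into $g_yzg_x^{-1}$. The operation that
\cite[sections 6 and 7]{HL} assigns to the family
$\hat S\bor\Gamma\to B\Gamma$ is $\Phi_{P(\hat S)}$. Indeed, that
construction models the fibrewise space of maps into $BG$ by
$P(\hat S)\bor(\Gamma\times G_p\times G_q)$, with restriction to $p$ and $q$
given by the two projections (see \cite[proof of Proposition 7.34]{HL}).
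Dividing by the free $G_q$-action gives \eqref{eq:pushpull}, with
$M=\Hom(\pi_1(\hat S,p),G)$. This is the fibrewise manifold on which the
umkehr map of \cite{HL} is defined, and that map is dual to $\pi_!$
\cite[Lemmas 8.4 and 8.6]{HL}. The computations of \cite{L} start from the
same description.

In particular, orienting the edges of $\hat S_n$ from $q$ to $p$, we have
$\Phi^G_n=\Phi_P$ for $P=G^n$ with the action
\begin{equation}\label{eq:action}
  (\sigma,g_p,g_q)\cdot(z_i)_i=(g_p\,z_{\sigma^{-1}(i)}\,g_q^{-1})_i.
\end{equation}

\section{A vanishing result}\label{sec:vanishing}

Here we prove the following theorem of \cite[section 3]{L}. Its hypothesis
only excludes finite groups of odd order, which have no homology in positive
degrees and so admit no non-zero higher operations.

\begin{theorem}\label{thm:vanishing}
Suppose $G$ contains an involution. Then $\Phi^G_n(a\otimes-)=0$ whenever
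$a$ comes from $H_\ast(B(\Sigma_j\times\Sigma_{n-j}))$ with $0<j<n$. In
particular, $\Phi^G_n=0$ unless $n$ is a power of $2$.
\end{theorem}

The next lemma will also take care of the dihedral groups and of the
applications.

\begin{lemma}\label{lm:fibre}
Let $\phi\colon G\to G'$ be a homomorphism, and let $f\colon P\to P'$ be a
smooth map from a $(\Gamma,G)$-manifold to a $(\Gamma,G')$-manifold which is
equivariant along $1\times\phi\times\phi$. Suppose the induced map $M\to M'$
is a smooth bundle with fibre $F$. Then
\[
  \phi_\ast\circ\Phi_P=\epsilon\cdot\Phi_{P'}\circ(1\otimes\phi_\ast),
\]
where $\epsilon=|F|$ mod $2$ if $F$ is finite, and $\epsilon=0$ if
$\dim F>0$.
\end{lemma}

\begin{proof}
Consider the maps
\[
  M\bor(\Gamma\times G_p)\xrightarrow{\ \bar f\ }M'\bor(\Gamma\times G_p)
  \xrightarrow{\ h\ }M'\bor(\Gamma\times G'_p).
\]
The middle space is a bundle $\pi''$ over $B\Gamma\times BG$, the pullback
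of $\pi'$ along $1\times B\phi$. We have $\pi=\pi''\bar f$, and
$B\phi\circ\kappa\simeq\kappa'h\bar f$ because $f$ induces a map of
principal bundles. By (I1) and (I2), $\bar f_!\bar f^\ast$ is multiplication
by $\bar f_!(1)=\epsilon$. Hence
\[
  \pi_!\kappa^\ast(B\phi)^\ast
  =\pi''_!\bar f_!\bar f^\ast h^\ast\kappa'^\ast
  =\epsilon\,\pi''_!h^\ast\kappa'^\ast
  =\epsilon\,(1\times B\phi)^\ast\pi'_!\kappa'^\ast.\qedhere
\]
\end{proof}

Taking $\phi$ to be the identity, we obtain the following.

\begin{corollary}\label{cor:fibre}
Suppose $G$ contains an involution. If there is an equivariant smooth bundle
$P\to P'$ of $(\Gamma,G)$-manifolds with fibre $G^s$, $s\geq1$, then
$\Phi_P=0$.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Apply Corollary~\ref{cor:fibre} to the projection $G^n\to G^j$ with
$\Gamma=\Sigma_j\times\Sigma_{n-j}$. If $n$ is not a power of 2, then the
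index $\binom nj$ of this subgroup is odd for some $0<j<n$, and the transfer
shows that its homology surjects onto $H_\ast(B\Sigma_n)$.
\end{proof}

\section{Computations for products of $\Z/2$, $\T$ and $SU(2)$}
\label{sec:main}

We now prove Theorem~\ref{thm:main}, beginning with the case $G=U(\K)$. Let
$L$ be the real $m$-plane bundle over $BG$ given by left multiplication on
$\K$, so that $w(L)=1+u$. Formula \eqref{eq:action} extends the action on
$P=G^n$ to the sphere
\[
  Y=\Big\{z\in\K^n\ \Big|\ \sum_i|z_i|^2=n\Big\},
\]
making it a $(\Sigma_n,G)$-manifold with $Y/G_q=\K P^{n-1}$.

\begin{lemma}\label{lm:cut}
We have $\Phi_P^\ast(y)=w_{n-1}\,\Phi_Y^\ast(y)$ for all $y\in H^\ast(BG)$.
\end{lemma}

\begin{proof}
Let $W\subset\R^n$ be the subrepresentation of vectors with coordinate sum
zero, and define
\[
  \mu\colon Y\longrightarrow W,\qquad
  \mu(z)=(|z_1|^2-1,\ldots,|z_n|^2-1).
\]
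This map is $\Sigma_n$-equivariant and $G_p\times G_q$-invariant, and its
zero set is $P$. Zero is a regular value: for $z\in P$ and $v\in W$, the
curve $t\mapsto(\sqrt{1+tv_i}\,z_i)_i$ lies in $Y$ and is carried by $\mu$
to $t\mapsto tv$. So $\mu$ defines a fibrewise transverse section of the
bundle associated to $W$ over $\K P^{n-1}\bor(\Sigma_n\times G_p)$, with
zero set $(P/G_q)\bor(\Sigma_n\times G_p)$. As $\R^n=W\oplus\R$, the top
Stiefel--Whitney class of this bundle is pulled back from $w_{n-1}$. The map
$\kappa$ for $P$ is the restriction of the one for $Y$, so (I3) and (I1)
give the claim.
\end{proof}

\begin{lemma}\label{lm:segre}
We have $\sum_{r\geq0}\Phi_Y^\ast(u^r)=w(\rho\otimes L)^{-1}$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\kappa$ be the maps \eqref{eq:pushpull} for $Y$. The vector
bundle over $B\Sigma_n\times BG$ associated to $\K^n=\R^n\otimes_\R\K$ is
$\rho\otimes L$, and $\gamma=\kappa^\ast L$ is the tautological subbundle of
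$\pi^\ast(\rho\otimes L)$. Writing $x=\kappa^\ast u$, we get
\[
  \sum_{r\geq0}x^r=w(\gamma)^{-1}
  =w(\gamma^\perp)\,\pi^\ast w(\rho\otimes L)^{-1}.
\]
The rank of $\gamma^\perp$ is $m(n-1)$, the dimension of the fibre
$\K P^{n-1}$. On the fibre $w(\gamma^\perp)=(1+x)^{-1}$, whose top component
is the generator $x^{n-1}$. Thus $\pi_!\,w(\gamma^\perp)=1$ by (I2), and
applying $\pi_!$ to the displayed equation proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=U(\K)$ first. Since $m$ is a power of 2, a real line bundle $\lambda$
with $w_1(\lambda)=\tau$ satisfies
\begin{equation}\label{eq:tensor}
  w(\lambda\otimes L)=(1+\tau)^m+u=1+u+\tau^m.
\end{equation}
By the splitting principle we may write $w(\rho)=\prod_{i=1}^n(1+\tau_i)$.
Then $\bar w_j^m$ is the $j$-th complete symmetric polynomial in
$\tau_1^m,\ldots,\tau_n^m$, so the two lemmas give
\[
  \sum_{r\geq0}\Phi_P^\ast(u^r)
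  =\frac{w_{n-1}}{\prod_i(1+u+\tau_i^m)}
  =\sum_{j\geq0}\frac{w_{n-1}\,\bar w_j^m}{(1+u)^{j+n}}.
\]
Expanding $(1+u)^{-s-1}=\sum_{r\geq s}\binom rs u^{r-s}$ and comparing
degrees, we find
\begin{equation}\label{eq:cohom}
  \Phi_P^\ast(u^r)=\sum_{j\geq0}w_{n-1}\,\bar w_j^m\,
  \binom{r}{j+n-1}u^{r-(j+n-1)}.
\end{equation}
The map $u^r\mapsto\binom rs u^{r-s}$ is dual to multiplication by $e_s$, so
this is the desired formula for $l=1$.

For $G=G_1\times\cdots\times G_l$, the manifold $G^n/G$ is the product of
the manifolds $G_i^n/G_i$. The bundle $\pi$ is therefore the fibre product
of the pullbacks of the corresponding bundles for the $G_i$, and $\kappa$
has their maps $\kappa$ as its components. By (I1),
\[
  (\Phi^G_n)^\ast(y_1\times\cdots\times y_l)
  =\prod_i(\Phi^{G_i}_n)^\ast(y_i).
\]
Substituting \eqref{eq:cohom} and dualizing gives the formula for all $l$.

Finally, let $\phi\colon\tilde G\to G$ be surjective with kernel $K$ of odd
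order. The fibre $BK$ of $B\phi$ is mod 2 acyclic, so $\phi_\ast$ is an
isomorphism. The map $\tilde G^n/\tilde G\to G^n/G$ is a covering of odd
degree $|K|^{n-1}$, and Lemma~\ref{lm:fibre} completes the proof.
\end{proof}

\section{Restriction to elementary abelian 2-groups}\label{sec:explicit}

In this section we translate Theorem~\ref{thm:main} into the form in which
the results of \cite{L} are stated. Let $V=(\Z/2)^k$ and $n=2^k$, let
$\iota\colon V\to\Sigma_n$ be the regular action, and put
$\alpha^G_k=\Phi^G_n\circ(\iota_\ast\otimes1)$. Write
$H^\ast(BV)=\F_2[t_1,\ldots,t_k]$, and let
$x^{[I]}=x_1^{[i_1]}\cdots x_k^{[i_k]}$ be the basis of $H_\ast(BV)$ dual to
the monomials $t^I$. With $\lambda$ running over $H^1(BV)=\Hom(V,\Z/2)$ and
the convention $0^0=1$, set
\[
  D=\prod_{\lambda\neq0}\lambda,\qquad s_r=\sum_\lambda\lambda^r.
\]

\begin{theorem}\label{thm:explicit}
For $G=U(\K_1)\times\cdots\times U(\K_l)$,
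\[
  \alpha^G_k(a\otimes b)=\sum_{r_1,\ldots,r_l\geq0}
  \Big\langle\prod_{i=1}^l\frac{s_{m_ir_i}}{D^{m_i-1}},\,a\Big\rangle\,
  (e_{r_1}\times\cdots\times e_{r_l})\,b.
\]
Moreover, $\alpha^G_k$ is non-zero for every $k$.
\end{theorem}

\begin{proof}
The regular representation is the sum of all characters, so
$\iota^\ast w(\rho)=\prod_\lambda(1+\lambda)$ and $\iota^\ast w_{n-1}=D$. We
use a classical identity from the theory of Dickson invariants. The
derivative of $f(T)=\prod_\lambda(T+\lambda)$ has degree less than $n$ and
takes the value $D$ at each of the $n$ roots of $f$, so it equals $D$. Hence
$\sum_\lambda(T+\lambda)^{-1}=D/f(T)$. Expanding in powers of $T^{-1}$ shows
that $s_r=0$ for $r<n-1$ and that $s_{j+n-1}=D\,\iota^\ast\bar w_j$. Since
$s_{mr}=s_r^m$, we conclude that
\[
  \iota^\ast(w_{n-1}\bar w_j^m)=s_{m(j+n-1)}/D^{m-1},
\]
and the formula follows from Theorem~\ref{thm:main}. That theorem also shows
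that a class $a$ of degree $l(n-1)$ with $\langle D^l,a\rangle=1$ acts as
multiplication by $e_{n-1}\times\cdots\times e_{n-1}$.
\end{proof}

The multiplication $\{\pm1\}\times U(\K)\to U(\K)$ makes $H_\ast(BU(\K))$ a
module over $H_\ast(B\Z/2)$. By \eqref{eq:tensor} it sends $u$ to $u+t^m$ in
cohomology. Thus $x^{[i]}\cdot b=e_{i/m}\,b$ if $m$ divides $i$, and
$x^{[i]}\cdot b=0$ otherwise. We can now recover the computations of
\cite[sections 5--7]{L}.

\begin{corollary}\label{cor:lahtinen}
\leavevmode
\begin{enumerate}
\item If $G$ is an elementary abelian 2-group, then
$\alpha^G_k(a\otimes b)=\sum_KK_\ast(a)\,b$, summed over all homomorphisms
$K\colon V\to G$.
\item For $G=\Z/2$, the class $x^{[I]}$ acts as multiplication by
$e_{i_1}\cdots e_{i_k}$ if all entries of $I$ are positive, and as zero
otherwise.
\item If $G$ is dihedral of order $2$ mod $4$, then the inclusion of the
subgroup generated by a reflection identifies $\alpha^{\Z/2}_k$ with
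$\alpha^G_k$.
\item $\alpha^{\T}_1(x^{[i]}\otimes b)=x^{[i+1]}\cdot b$ and
$\alpha^{SU(2)}_1(x^{[i]}\otimes b)=x^{[i+3]}\cdot b$.
\item $\alpha^{\T}_2(x_1^{[i]}x_2^{[j]}\otimes b)
=\big(1+\binom{i+j+2}{i+1}\big)\,x^{[i+j+3]}\cdot b$.
\item $\alpha^{\T^l}_k(x^{[I]}\otimes b)=\sum_{I_1+\cdots+I_l=I}
\big(\alpha^{\T}_k(x^{[I_1]}\otimes e_0)\times\cdots\times
\alpha^{\T}_k(x^{[I_l]}\otimes e_0)\big)\,b$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), note that $s_{r_1}\cdots s_{r_l}
=\sum_KK^\ast(u^{r_1}\times\cdots\times u^{r_l})$. For (2), the coefficient
of $t^I$ in $(\sum_jc_jt_j)^{|I|}$ is a multinomial coefficient times
$\prod_jc_j^{i_j}$. The sum of the latter product over $c\in\F_2^k$ is 1 if
all $i_j$ are positive and 0 otherwise. Part (3) follows from the last
assertion of Theorem~\ref{thm:main}, since the rotation subgroup has odd
order and the inclusion is a section of the quotient by it.

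For $k=1$ we have $s_0=0$ and $s_{mr}/D^{m-1}=t^{mr-m+1}$ for $r\geq1$,
which gives (4). For $k=2$ we have $s_0=0$ and, for $r\geq1$,
\[
  \frac{s_{2r}}{D}
  =\frac{t_1^{2r}+t_2^{2r}+(t_1+t_2)^{2r}}{t_1t_2(t_1+t_2)}
  =\frac1{t_1t_2}\sum_{c=0}^{2r-1}
   \Big(1+\binom{2r-1}{c}\Big)t_1^ct_2^{2r-1-c}.
\]
Taking $2r=i+j+3$ and $c=i+1$ gives (5). Part (6) is the rule for the
coefficient of $t^I$ in a product of $l$ polynomials.
\end{proof}

\section{Applications}\label{sec:applications}

We finish by recovering the homology classes of \cite[section 8]{L}. Write
$\Hol(F_N)=F_N\rtimes\Aut(F_N)$ and $\Aff_N(R)=R^N\rtimes GL_N(R)$. Let
$\pr\colon\Hol(F_N)\to\Aut(F_N)$ be the projection and $i$ its standard
section. A homology class is \emph{unstable} if it dies after enough
applications of the stabilization map $N\mapsto N+1$, and \emph{stable}
otherwise.

Let $\hat S$ be the graph obtained by joining
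$\hat S_{n_1},\ldots,\hat S_{n_h}$ end to end, with endpoints $p$ and $q$
and its action of $\Sigma=\Sigma_{n_1}\times\cdots\times\Sigma_{n_h}$.
Assume that its rank $N=\sum_j(n_j-1)$ is positive. Choose an identification
$\pi_1(\hat S,p)=F_N$ and a path $c$ from $p$ to $q$. Composing paths from
right to left, each $\sigma\in\Sigma$ sends $c$ to $cv_\sigma$ for some
$v_\sigma\in F_N$ and acts on $F_N$ by an automorphism $\theta_\sigma$. This
defines a homomorphism
\[
  \zeta\colon\Sigma\longrightarrow\Hol(F_N),\qquad
  \sigma\longmapsto(v_\sigma,\theta_\sigma).
\]
We say that $G$ \emph{detects} $a\in H_\ast(B\Sigma)$ if
$\Phi_{P(\hat S)}(a\otimes-)\neq0$. By the gluing axiom
\cite[subsection 3.1]{HL}, the operation of $a_1\times\cdots\times a_h$ is
the composite of the operations $\Phi^G_{n_j}(a_j\otimes-)$.

\begin{theorem}\label{thm:app}
Suppose $G$ detects $a\in H_d(B\Sigma)$. Put $z=\zeta_\ast(a)$ and
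$z'=z+i_\ast\pr_\ast z$.
\begin{enumerate}
\item The class $z$ is non-zero. So is its image in $H_d(B\Aff_N(\Z))$ if
$G$ is abelian, and its image in $H_d(B\Aff_N(\F_2))$ if $G$ is an
elementary abelian 2-group.
\item Suppose $G$ contains an involution, as it must if $d>0$. Then
\textup{(1)} also holds for $z'$, and neither $z$ nor $z'$ comes from
$H_d(B\Hol(F_{N-1}))$.
\item The class $z'$ and its images in the homology of the affine groups are
unstable. If $G$ contains an involution, then $z'$ determines a non-zero
unstable class in the twisted homology group
$H_{d-1}(B\Aut(F_N);\F_2^N)$.
\item If $a=a_1\times\cdots\times a_h$ and $G$ is one of the groups in
Theorem~\ref{thm:main}, then $z$ is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
Evaluation on $F_N$ and on $c$ identifies $P(\hat S)$ with
$P_N=\Hom(F_N,G)\times G$. The action of $\Sigma$ is the restriction along
$\zeta$ of the action of $\Hol(F_N)$ given by
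\begin{equation}\label{eq:hol}
  (v,\theta)^{-1}\cdot(\varphi,g)=(\varphi\theta,\,g\,\varphi(v)),
\end{equation}
which makes $P_N$ a $(\Hol(F_N),G)$-manifold. By naturality
$\Phi_{P_N}(z\otimes-)\neq0$, so $z\neq0$. If $G$ is abelian, respectively
an elementary abelian 2-group, then $F_N$ may be replaced by $\Z^N$,
respectively $\F_2^N$, in \eqref{eq:hol}. The action, and hence the
operation, then factors through the affine group. This proves (1).

The projection $P_N\to G$ is equivariant for $\Aut(F_N)$ and has fibre
$G^N$. The restriction map $P_N\to P_{N-1}$ is equivariant for
$\Hol(F_{N-1})$ and has fibre $G$. By Corollary~\ref{cor:fibre}, classes
coming from either subgroup give the zero operation. In particular $z'$ and
$z$ give the same non-zero operation, and (2) follows.

For (3), observe that $\pr_\ast z'=0$. By homological stability
\cite{HV,HVW}, the map
$\pr_\ast\colon H_d(B\Hol(F_M))\to H_d(B\Aut(F_M))$ is an isomorphism when
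$M$ is large compared with $d$. As $\pr_\ast$ commutes with stabilization,
$z'$ is unstable, and hence so are its images. The extension defining
$\Hol(F_N)$ is split and has free kernel, so its two-row spectral sequence
identifies $\ker\pr_\ast$ with $H_{d-1}(B\Aut(F_N);\F_2^N)$, compatibly with
stabilization. The class corresponding to $z'$ is therefore unstable, and it
is non-zero by (2).

For (4), the homomorphisms $\Hol(F_M)\to GL_M(\Z)\subset GL_M(\R)$ give maps
$B\Hol(F_M)\to BO$ compatible with stabilization. Along $\zeta$ this
representation pulls back to $H_1(\hat S;\R)$, the sum of the reduced
permutation representations of the $\Sigma_{n_j}$. So the image of $z$ in
$H_\ast(BO)$ is the product of the images of the $a_j$ under the maps
classifying these representations. Each $a_j$ gives a non-zero operation, so
by Theorem~\ref{thm:main} some polynomial in the Stiefel--Whitney classes is
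non-zero on it. Thus each factor is non-zero, and so is the product, because
$H_\ast(BO)$ is a polynomial ring.
\end{proof}

\begin{example}
Let $i_1,\ldots,i_k$ be positive integers whose binary expansions are
pairwise disjoint, and let $d$ be their sum. Partition them into non-empty
lists $I_1,\ldots,I_h$ of lengths $k_1,\ldots,k_h$, and put $n_j=2^{k_j}$
and $a_j=\iota_\ast x^{[I_j]}$. By Corollary~\ref{cor:lahtinen}(2), for
$G=\Z/2$ the class $a_1\times\cdots\times a_h$ acts as multiplication by
$e_{i_1}\cdots e_{i_k}=e_d$. All four parts of Theorem~\ref{thm:app}
therefore apply, with $N=\sum_j(2^{k_j}-1)$. This gives the classes listed
in the introduction of \cite{L}.
\end{example}

\begin{remark}
For $d>0$, the image of $z$ in $H_d(B\Aff_N(\F_2))$ is also unstable, since
$H_d(B\Aff_M(\F_2))=0$ for large $M$ by \cite[Theorem 4.8]{vdK} and
\cite[section 11, Corollary 2]{Q}.
\end{remark}

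\end{document}
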